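\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\usepackage{enumitem}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Sim}{\mathcal S}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Fx}{\operatorname{Fix}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\Test}{\operatorname{Test}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pt}[1]{\par\noindent\textup{(#1)}\ \ignorespaces}
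\title{Quantum Step Recursion:\\One-Qubit Collapse, Width Intersections, and Exact Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Osipov proved that the operator algebras of shrinking-register quantum recursion are ordered by divisibility of their recursion widths, and left their intersections open. We determine these intersections. A family realizable up to global phase over two width sets is realizable up to global phase over their common divisors. Hence the two-primary alignment obstruction vanishes, and the divisibility law holds for each individual family: the single widths that realize it projectively are the multiples of one integer. An exact intersection exceeds the common-divisor algebra only by periodic scalars of odd order. The determinant detects this excess, which makes equality decidable for finite width sets.

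The proofs rest on an exact collapse theorem. Every commutator of terms of construction rank $d$, whatever their widths, has a width-one realization of rank at most $3d+1$ on the same register. In particular one clean qubit suffices to simulate every term exactly at width one, and this number is optimal. Membership in a width algebra thereby becomes an annihilator condition in a module over $\mathbb Z[z]$, whose determinant kernel we show to be a rational vector space.
\end{abstract}

\section{Introduction}
A term of Yamakami's shrinking-register grammar~\cite{Yamakami2020} denotes one unitary for each register length. Each of its recursions removes a fixed number of qubits per step, called the width. Let $\A_S$ be the group of families definable with widths in $S$, and let $\dn S$ be the set of divisors of members of $S$.

The main structural theorem of Osipov~\cite[Theorem~6.2]{QSR} says that $\A_S\subseteq\A_T$ exactly when $\dn S\subseteq\dn T$, with or without global phases. It compares whole algebras. It does not say what two algebras share, or which widths a given family needs. These questions are answered in~\cite{QSR} for determinants and for several classes of phase operators. In general it was not even known whether a projective class realized over both $S$ and $T$ has a representative lying in both algebras.

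We extend the divisibility law from inclusions to intersections of arbitrary families. Write $\pi$ for the passage to eventual projective classes. Our principal result (Theorem~\ref{thm:projective}) is
\[
 \pi(\A_S)\cap\pi(\A_T)=\pi(\A_{\dn S\cap\dn T}).
\]
It settles the first two open problems of~\cite[Sec.~10]{QSR}, on the alignment obstruction and on common-downset intersections. It also assigns a least width downset to every definable family (Corollary~\ref{cor:width}). Without phase freedom, the discrepancy between the two sides is exactly the discrepancy of their determinants (Theorem~\ref{thm:exact}). Joins are products: $\A_{S\cup T}=\A_S\A_T$ (Theorem~\ref{thm:product}).

The argument has a constructive half and an algebraic half. We first show that all commutators have width one (Theorem~\ref{thm:commutator}), so that a single clean qubit removes every distinction between widths (Corollary~\ref{cor:one-qubit}). We then read membership in the abelianization (Theorem~\ref{thm:membership}) and prove that the determinant detects all its torsion (Theorem~\ref{thm:kernel}).

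\subsection{Relation to previous work}
\paragraph{Width-one recursion.} Yamakami asked whether one-qubit recursion suffices~\cite[Sec.~6.1]{Yamakami2020}. With polynomial padding, width one captures BQP and FBQP at rank ten~\cite{QSR}, and at the optimal rank two by the sequel~\cite{QSR2}. We minimize a different resource. Our simulation reproduces the whole unitary exactly with one extra qubit, at a rank that grows with the rank of the simulated term.

\paragraph{Intersections and alignment.} The closest results are in~\cite[Secs.~6--8]{QSR}. There the alignment obstruction is shown to be an abelian two-primary group, and is removed in special cases, including rank one and finite local range. The general case is handled only through an encoding that doubles the register and the widths. The intersection criterion for determinants is shown there to be necessary for operators; we prove that it is sufficient. We reuse that paper's finite tables, width grouping, root calculation and finite-saturation lemma, and cite each where it enters. Stride spectra of the classical function algebras are a separate subject~\cite{SRspectra}.

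\paragraph{Ancillas and commutators.} For single Clifford+$T$ matrices, one ancilla removes a determinant obstruction~\cite{GilesSelinger2013}. Here one finite term must serve all lengths. Our block test adapts the Toffoli ladder on borrowed bits~\cite[Lemma~7.2]{Barenco1995}; see also~\cite{KhattarGidney}. Writing $F\oplus F^{-1}$ as a commutator, and studying the abelianization through the determinant, follow the Whitehead lemma and the group $K_1$~\cite{Milnor1971}. Fragmentation and displacement of supports~\cite{Epstein1970,BIP2008} and infinite repetition~\cite{Mather1971} are standard for transformation groups. Our contribution is to carry them out inside the grammar, together with the elimination of active sets that makes this possible.

\section{Source grammar and one-sided recursion}
We use the measurement-free model of~\cite[Sec.~2.4]{QSR}. A \emph{family} is a sequence $F=(F_n)_{n\ge0}$ with $F_n\in U(2^n)$ and $F_0=1$. Products are taken lengthwise, the right factor acts first, and $[F,G]=FGF^{-1}G^{-1}$. \emph{Effective} means polynomial-time approximable. Effective phases have effective roots of every order.

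The \emph{sector} of a word $u$ is spanned by the basis words that begin with $u$. A family is \emph{supported} on some sectors if it fixes all basis words outside them. Families with disjoint supports commute. Let $\Lambda_uF$ be supported on the sector of $u$ and act there by $\ket u\ket\psi\mapsto\ket uF\ket\psi$. For $C\subseteq\{0,1\}^s$ put
\[
 \Br[F,G]=(\Lambda_0F)(\Lambda_1G),\qquad D_CF=\prod_{u\in C}\Lambda_uF,\qquad \Fx_s=D_{\{0,1\}^s}.
\]
The maps $\Lambda_u$ and $D_C$ are homomorphisms, and $\Lambda_u\Lambda_v=\Lambda_{uv}$.

The initial terms are the identity, effective phases and rotations of the first qubit, its NOT gate $X$, and SWAP of the first two qubits. Terms are closed under products, $\Br$, and the recursion
\begin{equation}\label{eq:recursion}
 F_n=g_n\quad(n\le b),\qquad F_n=h_n(D_CF)_n\,p_n\quad(n>b),
\end{equation}
with earlier terms $g,h,p$, width $s$, threshold $b\ge s$ and active set $C\subseteq\{0,1\}^s$. The \emph{rank} of a term is its nesting depth of recursions. Width sets are always nonempty. Write $\A_S^{[d]}$ for the part of $\A_S$ of rank at most $d$, and $\A_\infty$ for the algebra with all widths allowed.

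Call a recursion \emph{unconditional} if $C=\{0,1\}^s$. Let $\U^{[d]}\subseteq\A_{\{1\}}^{[d]}$ consist of the families given by terms of rank at most $d$ that use only unconditional width-one recursion. All these sets are groups, since the inverse of~\eqref{eq:recursion} has operands $g^{-1},p^{-1},h^{-1}$.

A \emph{table} is an effective family that is the identity at all but finitely many lengths. A \emph{prefix gate} of arity $k$ is the identity below length $k$ and equals $V\otimes I$ from length $k$ on, for a fixed effective $V\in U(2^k)$.

\begin{lemma}[Rank zero; {\cite[Lemma~2.7 and its proof]{QSR}}]\label{lem:zero}
Tables and prefix gates have rank zero. Every effective unitary matrix is a product of effective one-coordinate phases and two-coordinate real rotations.
\end{lemma}

Conversely, induction on syntax shows that a rank-zero family is a table times a prefix gate, whose arity can be taken arbitrarily large. A table is itself a product of prefix gates: to obtain $V$ at length $k$ only, cancel it by $V^{-1}\otimes I_2$ at arity $k+1$. Tables form a normal subgroup of $\A_\infty$.

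For a family $h$, induction on length gives a unique family $\Rec_C(h)$ with
\begin{equation}\label{eq:rec}
 \Rec_C(h)=h\,D_C(\Rec_C(h)),\qquad\text{namely}\qquad \Rec_C(h)=h\,(D_Ch)(D_C^2h)\cdots.
\end{equation}
The product is finite at each length. This is~\eqref{eq:recursion} with $b=s$, $g=h$ and $p=I$. Write $\Rec_s$ when $C=\{0,1\}^s$.

\begin{lemma}[One-sided form and grouping]\label{lem:one-sided}\leavevmode
\pt{a} The family in~\eqref{eq:recursion} equals $\Rec_C(h')\Rec_C(p')^{-1}$, where $h'$ and $p'$ differ from $h$ and $p^{-1}$ by tables.
\pt{b} $\A_{\dn S}^{[d]}=\A_S^{[d]}$. In particular $\A_{\{1\}}^{[d]}\subseteq\A_S^{[d]}$.
\end{lemma}
\begin{proof}
(a) For $n>b$ take $h'_n=h_n$ and $p'_n=p_n^{-1}$. For $n\le b$ take $h'_n=F_n(D_CF)_n^{-1}$ and $p'_n=I$. Both $F$ and $\Rec_C(h')\Rec_C(p')^{-1}$ solve $Y=h'(D_CY)p'^{-1}$ at every length, and the solution is unique.
\pt{b} This is the grouping step of~\cite[Theorem~6.2]{QSR}. By~\eqref{eq:rec}, $\Rec_C(h)=\Rec_{C^m}\bigl(h\,(D_Ch)\cdots(D_C^{m-1}h)\bigr)$, which has width $ms$.
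\end{proof}

Inductions on terms may therefore start from rank zero and use products, inverses, the maps $\Lambda_u$, and $\Rec_C$ with $C\ne\varnothing$. This introduces no new active sets and does not increase rank.

We also need the known term for register reversal~\cite[Sec.~3]{Yamakami2020}. The family $\Rec_1(\mathrm{SWAP})$ moves the last wire to the front, so $\Rev=\Rec_1(\Rec_1(\mathrm{SWAP})^{-1})$ reverses the wires and lies in $\U^{[2]}$.

\section{Width-one simulation with one clean qubit}
\subsection{Simulation with finitely many ancillas}
\begin{definition}[Clean simulation]
A family $\widetilde F$ \emph{simulates} $F$ with $k$ ancillas if $\widetilde F\ket{0^k}\ket\psi=\ket{0^k}F\ket\psi$ for every vector $\psi$ on any number $n\ge0$ of qubits. Let $\Sim^{[r]}$ consist of the families simulated, with some fixed number of ancillas, by a member of $\U^{[r]}$.
\end{definition}
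Applying $\Fx_1$ to a simulator adds one ancilla. Multiplying by a table, we always take a simulator with $k$ ancillas to be the identity at lengths at most $k$.

\begin{lemma}[Closure properties]\label{lem:closure}\leavevmode
\pt{a} $\Sim^{[r]}$ is a group containing $\U^{[r]}$ and closed under every $\Lambda_u$. A family simulated by a member of $\Sim^{[r]}$ lies in $\Sim^{[r]}$.
\pt{b} If $h\in\Sim^{[r]}$, then $\Rec_s(h)\in\Sim^{[r+1]}$ for every $s\ge1$.
\end{lemma}
\begin{proof}
(a) Simulators with equally many ancillas can be multiplied and inverted. Simulation is transitive, with ancilla counts adding. If the prefix gate $\sigma$ moves wire $k+1$ to the front, then $\sigma^{-1}(\Lambda_a\widetilde F)\sigma$ simulates $\Lambda_aF$ for $a\in\{0,1\}$.
\pt{b} Let $\widetilde h\in\U^{[r]}$ simulate $h$ with $k$ ancillas. Encode a counter $i\in\mathbb Z/s\mathbb Z$ in $m\ge1$ bits, with zero encoded as $0^m$. Choose a prefix permutation $p$ with
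\[
 p\ket i\ket{0^k}\ket a=\ket a\ket{i+1}\ket{0^k}\qquad(a\in\{0,1\}).
\]
Let $A$ be the unconditional width-one recursion with threshold $m+k$, identity base, pre-operation $p$ and post-operation $(\Lambda_{0^m}\widetilde h)p^{-1}$. Let $B_i$ be the product of the families $\Fx_jh$ over $j\ge0$ with $i+j\equiv0\pmod s$, in increasing order from the left. Then $B_0=h\Fx_1B_1$, and $B_i=\Fx_1B_{i+1}$ for $i\ne0$. Induction on the length of $\psi$ gives
\[
 A\ket i\ket{0^k}\ket\psi=\ket i\ket{0^k}B_i\ket\psi.
\]
Since $B_0=\Rec_s(h)$, the family $A\in\U^{[r+1]}$ is the required simulator.
\end{proof}

A counter does not handle a general active set, which makes the action depend on unboundedly many removed qubits. We first compute the relevant condition without active sets. Cut a word $y$ from the left into blocks of length $s$, ignoring an incomplete last block. Put $\alpha_C(y)=1$ if all blocks lie in $C$, and $\alpha_C(y)=0$ otherwise.

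\begin{lemma}[Block test]\label{lem:test}
The family $\Test_C\colon\ket f\ket y\mapsto\ket{f\oplus\alpha_C(y)}\ket y$, where $f$ is one bit, lies in $\Sim^{[1]}$.
\end{lemma}
\begin{proof}
Let $\beta(y)$ be the same conjunction over the odd-numbered blocks only. We borrow the first bit of each even-numbered block. For $t\in\{0,1\}$ let $h_t$ fix $y=y_1\cdots y_n$ if $n\le s$, and otherwise add to $y_{s+1}$ the bit
\[
 t\,\beta(y)\quad(s<n\le3s),\qquad \mathbf1_C(y_1\cdots y_s)\,y_{3s+1}\quad(n>3s).
\]
The added bit does not depend on $y_{s+1}$, so $h_t$ is a permutation family of rank zero. The family $Y_t=\Rec_{2s}(h_t)$ lies in $\Sim^{[1]}$. We claim that
\[
 (Y_0y)_{s+1}\oplus(Y_1y)_{s+1}=\beta(y)\qquad(n>s).
\]
For $n\le3s$ the recursive call is trivial and the claim is immediate. For $n>3s$ put $y'=y_{2s+1}\cdots y_n$. Then
\[
 (Y_ty)_{s+1}=y_{s+1}\oplus\mathbf1_C(y_1\cdots y_s)\,(Y_ty')_{s+1},\qquad
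 \beta(y)=\mathbf1_C(y_1\cdots y_s)\,\beta(y'),
\]
and induction applies.

Let the prefix gate $N$ add wire $s+2$ to wire $1$. The product over $t=0,1$ of $(\Fx_1Y_t)^{-1}N(\Fx_1Y_t)$ adds $\beta(y)$ to $f$ and restores $y$, for $n>s$. Finally $\alpha_C(y)=\beta(y)\beta(y_{s+1}\cdots y_n)$. Using $\Fx_j$ and fixed wire permutations, compute these two factors into two ancillas, add their product to $f$, and uncompute them. A table corrects short lengths, and Lemma~\ref{lem:closure}(a) applies.
\end{proof}

Let $\Sk_C(V)$ apply $V$ to whatever follows the first block outside $C$. Thus $\Sk_C(V)$ is the product of the commuting families $\Lambda_{uv}V$ over $u\in C^j$, $j\ge0$, and $v\in\{0,1\}^s\setminus C$. To simulate it we reverse the register. The skipped blocks then lie at the right end, where every level of a recursion can still test them.

\begin{lemma}[Skipping by reversal]\label{lem:skip}
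If $r\ge2$ and $V\in\Sim^{[r]}$, then $\Sk_C(V)\in\Sim^{[r+2]}$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the set of reversals of the words $uv$ above. No member of $\mathcal E$ is a proper suffix of another, so a word has at most one factorization $w\kappa$ with $\kappa\in\mathcal E$. For any family $V$ define
\[
 V^\sharp\ket w\ket\kappa=(V\ket w)\ket\kappa,
\]
and let $V^\sharp$ fix words without such a factorization. Then $V\mapsto V^\sharp$ is a homomorphism, and
\[
 \Sk_C(V)=\Rev\,(\Rev V\Rev)^\sharp\Rev.
\]
As $\Rev\in\U^{[2]}$, it suffices to prove that $V\in\Sim^{[r]}$ implies $V^\sharp\in\Sim^{[r+2]}$.

First let $V$ be a prefix gate of arity $k$. On $\ket x\ket y$ with $|x|=k$, the family $V^\sharp$ applies the gate to $x$ exactly when $y$ has a suffix in $\mathcal E$, that is, when $\alpha_C$ vanishes on the reversal of $y$. Move an ancilla between $x$ and $y$. Compute this bit into it by applying $\Fx_k$ to $(\Fx_1\Rev)\Test_C(\Fx_1\Rev)$. Apply the gate if the ancilla is zero, then undo the computation and the move. Hence $V^\sharp\in\Sim^{[2]}$. Taking products gives the same for all $V$ of rank zero.

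Next, $(\Lambda_aV)^\sharp=\Lambda_a(V^\sharp)$ for $a\in\{0,1\}$ and every $V$. Indeed the two sides agree by definition on $w\kappa$ with $w$ nonempty. Any other word has no proper suffix in $\mathcal E$, and both sides fix it. Uniqueness in~\eqref{eq:rec} now gives $\Rec_1(V)^\sharp=\Rec_1(V^\sharp)$. By induction on terms and Lemma~\ref{lem:closure}, $V\in\U^{[r]}$ implies $V^\sharp\in\Sim^{[r+2]}$.

Finally let $\widetilde V\in\U^{[r]}$ simulate $V$ with $k$ ancillas. Then $\widetilde V^\sharp$ simulates $V^\sharp$. This is clear on $0^kw\kappa$. If $y$ has no suffix in $\mathcal E$, any factorization $0^ky=w\kappa$ has $|w|<k$, and $\widetilde V$ is the identity at that length. Apply Lemma~\ref{lem:closure}(a).
\end{proof}

\begin{proposition}[Elimination of widths and active sets]\label{prop:simulation}
For every $d\ge0$, $\A_\infty^{[d]}\subseteq\Sim^{[3d+1]}$.
\end{proposition}
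\begin{proof}
By Lemmas~\ref{lem:one-sided}(a) and~\ref{lem:closure}(a), only $\Rec_C(h)$ with $h\in\Sim^{[3d-2]}$ and $d\ge1$ needs attention. Put $A=\Rec_s(h)\in\Sim^{[3d-1]}$ and $B=\Sk_C(A^{-1})\in\Sim^{[3d+1]}$. With $\bar C=\{0,1\}^s\setminus C$ we have
\[
 A=h\,(D_CA)(D_{\bar C}A),\qquad B=(D_{\bar C}A)^{-1}(D_CB).
\]
Thus $AB=h\,D_C(AB)$, and $AB=\Rec_C(h)$ by uniqueness.
\end{proof}

\subsection{Removing the ancillas from commutators}
\begin{theorem}[Commutators have width one]\label{thm:commutator}
If $F,G\in\A_\infty^{[d]}$, then $[F,G]\in\U^{[3d+1]}\subseteq\A_{\{1\}}^{[3d+1]}$.
\end{theorem}
\begin{proof}
Put $r=3d+1$. Fix terms of rank at most $d$ for $F$ and $G$, and let $\mathcal V$ be the finite set of families denoted by their subterms. Let $H_m$ be the group generated by the rank-zero families and all $\Lambda_uV$ with $V\in\mathcal V$ and $|u|\ge m$. Put $H=H_0$.

\emph{Fragmentation.} Every $V\in\mathcal V$ lies in $H_1$, by induction on syntax. This is clear for initial terms, products and branches, and a recursion $V$ equals $h(D_CV)p$ up to a table. Applying $\Lambda_u$, which preserves rank zero, gives $\Lambda_uV\in H_{|u|+1}$. Hence $H=H_m$ for every $m$.

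\emph{Displacement.} Since $\mathcal V$ is finite, Proposition~\ref{prop:simulation} gives $m\ge2$ such that every $V\in\mathcal V$ has a simulator $\widetilde V\in\U^{[r]}$ with any prescribed number $\ell\ge m-1$ of ancillas. The family $(\Lambda_{00^\ell}V)^{-1}\Lambda_0\widetilde V$ fixes the sectors of $00^\ell$ and $10^\ell$ pointwise. It therefore commutes with the prefix transposition $\tau$ of these two words, and
\[
 [\Lambda_0\widetilde V,\tau]=[\Lambda_{00^\ell}V,\tau]=(\Lambda_{00^\ell}V)(\Lambda_{10^\ell}V)^{-1}.
\]
Conjugating by prefix permutations yields
\begin{equation}\label{eq:displace}
 (\Lambda_uV)(\Lambda_vV)^{-1}\in\U^{[r]}\qquad(V\in\mathcal V,\ |u|=|v|\ge m).
\end{equation}

\emph{Normality.} Let $N\subseteq H\cap\U^{[r]}$ be generated by the rank-zero families and the families in~\eqref{eq:displace}. By Lemma~\ref{lem:zero}, $N$ is generated by tables together with families supported on at most two sectors, of words of length at least $m$. Let $\gamma$ be a generator of the second kind, and let $a=\Lambda_uV^{\pm1}$ with $V\in\mathcal V$ and $|u|\ge m$. The support of $\gamma$ meets at most two of the four sectors of two-letter words. So some word $v$ with $|v|=|u|$ has a sector disjoint from that support. Then $b=\Lambda_vV^{\pm1}$, with the same sign, commutes with $\gamma$, and $ab^{-1}\in N$. Therefore
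\[
 a\gamma a^{-1}=(ab^{-1})\gamma(ab^{-1})^{-1}\in N.
\]
Conjugates of tables are tables. Thus $N$ is normal in $H_m=H$.

The quotient $H/N$ is generated by the $\Lambda_uV$ with $|u|\ge m$. By~\eqref{eq:displace}, any two of these have representatives supported in the sectors of $0$ and of $1$, respectively. So $H/N$ is abelian and $[F,G]\in N$.
\end{proof}

\begin{corollary}[One-qubit collapse]\label{cor:one-qubit}
For every $F\in\A_\infty^{[d]}$, the family $\Br[F,F^{-1}]$ lies in $\A_{\{1\}}^{[3d+1]}$. It maps $\ket0\ket\psi$ to $\ket0F\ket\psi$ exactly, at every length.
\end{corollary}
\begin{proof}
We have $\Br[F,F^{-1}]=[\Lambda_0F,X]$.
\end{proof}
The extra qubit cannot be dropped, even up to global phase on a tail, by~\cite[Theorem~6.2]{QSR}.

\section{Membership and the determinant kernel}
Let $\widehat M$ be the abelianization of $\A_\infty$, and let $M$ be its quotient by the classes of tables. Write both additively, with $[F]$ for the class of $F$. The homomorphism $\Lambda_0$ preserves tables, so $z[F]=[\Lambda_0F]$ makes both groups $\mathbb Z[z]$-modules. Conjugation by a prefix permutation gives $[\Lambda_uF]=z^{|u|}[F]$. By~\eqref{eq:rec}, in both modules
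\begin{equation}\label{eq:module}
 (1-|C|z^s)\,[\Rec_C(h)]=[h].
\end{equation}
Let $\Sigma_S$ be the set of finite products, including the empty one, of the polynomials
\[
 1-cz^s,\qquad s\in S,\quad 1\le c\le2^s.
\]
Each has constant term one. The subscript $\infty$ again allows all widths.

Let $\mathbb P$ be the multiplicative group of sequences of effective phases, modulo eventual equality. A polynomial $Q=\sum_jq_jz^j$ acts on it by $(Q\delta)_n=\prod_j\delta_{n-j}^{q_j}$. Since $\det(\Lambda_0F)_n=\det F_{n-1}$, the determinant is a module map $M\to\mathbb P$. Let $K$ be its kernel, and let $\Delta_S\subseteq\mathbb P$ be the image of $\A_S$.

If $Q(0)=1$, the solutions of $Q\delta=1$ form a divisible group. Indeed $\deg Q$ consecutive values can be chosen freely and determine all later ones, so it suffices to take roots of these values.

\begin{theorem}[Membership by annihilators]\label{thm:membership}\leavevmode
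\pt{a} A family $F\in\A_\infty$ lies in $\A_S$ if and only if $Q[F]=0$ in $M$ for some $Q\in\Sigma_S$.
\pt{b} If $Q\in\Sigma_S$ kills $\delta\in\mathbb P$, then $\delta=\det x$ for some $x\in M$ with $Qx=0$.
\end{theorem}
\begin{proof}
(a) The classes killed by some member of $\Sigma_S$ form a submodule. A prefix gate $V$ is conjugate on a tail to $\Fx_1V$ by a fixed wire permutation. Hence $1-2z$ kills every rank-zero class, and so does its multiple $1-2^sz^s$. By~\eqref{eq:module}, a recursion multiplies an annihilator by $1-|C|z^s$. Induction on terms proves necessity.

For sufficiency, induct on the number of factors of $Q$. If $[F]=0$, then $F$ is a product of commutators and a table. It lies in $\A_{\{1\}}\subseteq\A_S$ by Theorem~\ref{thm:commutator}. If $Q=(1-cz^s)Q'$, choose $C\subseteq\{0,1\}^s$ with $|C|=c$ and put $h=F(D_CF)^{-1}$. Then $Q'[h]=0$, so $h\in\A_S$, and $F=\Rec_C(h)\in\A_S$.
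\pt{b} Choose a representative of $\delta$ and extend it by $1$ to indices $n\le0$. The sequence $Q\delta$ is eventually $1$, so it is the determinant of a table $h$. Apply to $h$ one operator $\Rec_C$ with $|C|=c$ for each factor $1-cz^s$ of $Q$, and call the result $F$. Then $Q[F]=0$ in $M$, and $Q\det F=Q\delta$ at every length. Since $Q(0)=1$, induction on length gives $\det F=\delta$.
\end{proof}
In particular $\Delta_S$ consists of the sequences killed by a member of $\Sigma_S$, as was known from~\cite[Theorem~4.4]{QSR}.

\begin{lemma}[Infinite repetition]\label{lem:repetition}
If $1\le c<2^s$, then $1-cz^s$ acts bijectively on $\widehat M$ and on $K$.
\end{lemma}
\begin{proof}
Surjectivity on $\widehat M$ is~\eqref{eq:module}. For injectivity, choose $C\subseteq\{0,1\}^s$ with $|C|=c$ and a block $v\notin C$. Put
\[
 E(h)=\Rec_C(\Lambda_vh)=\prod_{j\ge0}\ \prod_{u\in C^j}\Lambda_{uv}h.
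\]
The sectors in this product are disjoint. Hence $E$ is an endomorphism of $\A_\infty$ and induces an additive map on $\widehat M$. By~\eqref{eq:module}, $(1-cz^s)E=z^s$.

Let the prefix gate $\sigma$ exchange the first two $s$-bit blocks, and put $\theta=\Rec_C(\sigma)$. For $u\in C^j$, a block $a$ and any word $y$, induction on $j$ gives $\theta\ket{uvay}=\ket{auvy}$. Thus $\theta(\Lambda_{uva}h)\theta^{-1}=\Lambda_{auv}h$, and so $\theta E(\Lambda_ah)\theta^{-1}=\Lambda_aE(h)$. It follows that $E$ commutes with $z^s$ on $\widehat M$. If $(1-cz^s)x=0$, then
\[
 z^sx=(1-cz^s)Ex=E(1-cz^s)x=0,\qquad\text{so}\qquad x=cz^sx=0.
\]

Let $\widehat K\subseteq\widehat M$ be the submodule of classes with determinant one at every length. The operator $\Rec_C$ preserves this determinant condition, so $1-cz^s$ is bijective on $\widehat K$. It remains to check that the natural map $\widehat K\to K$ is an isomorphism. It is onto, because a table corrects finitely many determinants. For injectivity use Lemma~\ref{lem:zero}. A real rotation is conjugate to a diagonal matrix by an algebraic unitary, and a coordinate phase can be conjugated to the first coordinate. So, modulo commutators of effective unitaries, an effective $V$ equals $\operatorname{diag}(\det V,1,\ldots,1)$. A table of determinant one therefore has class zero in $\widehat M$.
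\end{proof}

\begin{theorem}[The determinant kernel is rational]\label{thm:kernel}\leavevmode
\pt{a} $K$ is torsion-free and divisible.
\pt{b} For every $Q\in\Sigma_\infty$, the group $\{x\in M:Qx=0\}$ is divisible.
\end{theorem}
\begin{proof}
(a) Let $x\in K$ and let $p$ be prime. Choose $Q\in\Sigma_\infty$ with $Qx=0$. As $Q(0)=1$, the ring $\mathbb Z[z]/(p,Q)$ is finite and $z$ is a unit in it. Hence
\[
 1-z^r=pA+BQ
\]
for some $r\ge1$ and $A,B\in\mathbb Z[z]$. By Lemma~\ref{lem:repetition}, $1-z^r$ is bijective on $K$. If $px=0$, then $(1-z^r)x=0$, so $x=0$. In general write $x=(1-z^r)y$ with $y\in K$. Injectivity gives $Qy=0$, so $x=pAy$.
\pt{b} Let $Qx=0$ and $k\ge1$. Write $\det x=\delta^k$ with $Q\delta=1$. Theorem~\ref{thm:membership}(b) gives $x'$ with $\det x'=\delta$ and $Qx'=0$. By (a), $x-kx'=ky$ with $y\in K$, and $kQy=0$ forces $Qy=0$. Thus $x=k(x'+y)$ with $Q(x'+y)=0$.
\end{proof}

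\begin{corollary}[Determinant criteria for membership]\label{cor:det}
Let $F\in\A_\infty$ satisfy one of the following conditions:
\begin{enumerate}
\item some positive power of $F$ lies in $\A_S$, as it does when $F$ has finite order;
\item $F$ has a term whose unconditional recursions all have widths in $\dn S$, its other recursions being arbitrary.
\end{enumerate}
Then $F\in\A_S$ if and only if $\det F\in\Delta_S$.
\end{corollary}
\begin{proof}
Only sufficiency needs proof. Let $Q\in\Sigma_S$ kill $\det F$, so that $Q[F]\in K$. In case (1), $kP[F]=0$ for some $k\ge1$ and $P\in\Sigma_S$. Then $PQ[F]$ is a torsion element of $K$, hence zero. In case (2), the necessity proof of Theorem~\ref{thm:membership}(a) gives $P'P[F]=0$, where $P\in\Sigma_{\dn S}$ and $P'$ is a product of factors $1-cz^t$ with $c<2^t$. Lemma~\ref{lem:repetition} again gives $PQ[F]=0$. In both cases $F\in\A_{\dn S}=\A_S$.
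\end{proof}

\section{Mixed-width products and exact intersections}
From now on $S$ and $T$ are arbitrary width sets and $J=\dn S\cap\dn T$. By Lemma~\ref{lem:one-sided}(b), $\A_J\subseteq\A_S\cap\A_T$.

\begin{theorem}[Separation of widths]\label{thm:product}
$\A_{S\cup T}=\A_S\A_T$. Hence every term equals a product of terms that each use a single one of its widths.
\end{theorem}
\begin{proof}
Let $F\in\A_{S\cup T}$, so that $PQ[F]=0$ with $P\in\Sigma_S$ and $Q\in\Sigma_T$. Factor $PQ=P'Q'$ in $\mathbb Z[z]$, where $P'$ collects, with multiplicity, all irreducible factors that divide $P$. Then $P'$ divides a power of $P$, and $Q'$ divides $Q$. The two are coprime over $\mathbb Q$, so $AP'+BQ'=k$ for some $A,B\in\mathbb Z[z]$ and integer $k\ge1$. By Theorem~\ref{thm:kernel}(b), $[F]=ky$ with $PQy=0$. Choose $F_1$ of class $BQ'y$. This class is killed by $P'$, and the class $AP'y$ of $F_1^{-1}F$ is killed by $Q'$. Theorem~\ref{thm:membership}(a) gives $F_1\in\A_S$ and $F_1^{-1}F\in\A_T$.
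\end{proof}

The next lemma restates the root calculations in the proofs of~\cite[Corollary~6.7, Theorem~6.10]{QSR} as a statement about ideals.

\begin{lemma}[Common annihilators]\label{lem:bezout}
For $P\in\Sigma_S$ and $Q\in\Sigma_T$, the ideal $(P,Q)\subseteq\mathbb Z[z]$ contains $qB$ for some odd $q\ge1$ and some $B\in\Sigma_J$.
\end{lemma}
\begin{proof}
The products $qB$ form a multiplicative set. If the ideal missed this set, so would a prime ideal $\mathfrak p\supseteq(P,Q)$. The fraction field of $\mathbb Z[z]/\mathfrak p$ would have characteristic zero or two. The image $\zeta$ of $z$ would satisfy $a\zeta^s=b\zeta^t=1$ for some factors $1-az^s$ of $P$ and $1-bz^t$ of $Q$. Write $g=\gcd(s,t)=is+jt$, so $g\in J$ and $\zeta^{-g}=a^ib^j$. In characteristic two this equals $c=1$. In characteristic zero it is a positive rational $c$ with $c^{s/g}=a\le2^s$, hence an integer with $1\le c\le2^g$. In both cases $1-cz^g\in\mathfrak p\cap\Sigma_J$, a contradiction.
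\end{proof}

For a phase sequence $\mu$, write $\mu I$ for the family $(\mu_nI_{2^n})_{n\ge1}$.

\begin{lemma}[Odd torsion is scalar]\label{lem:odd}
Let $q$ be odd and let $\varepsilon\in\Delta_\infty$ satisfy $\varepsilon^q=1$. There is a periodic sequence $\mu$ of $q$th roots of unity with $\mu I\in\A_\infty$ and $\det(\mu I)=\varepsilon$. Every $x\in M$ with $qx=0$ and $\det x=\varepsilon$ equals $[\mu I]$.
\end{lemma}
\begin{proof}
The sequence $\varepsilon$ takes finitely many values and is killed by a polynomial with constant term one, so it is eventually periodic. On a tail let $\mu_n$ be the unique $q$th root of unity with $\mu_n^{2^n}=\varepsilon_n$. As $2^n$ is periodic modulo $q$, this extends to a sequence of some period $m$. Then $\mu I=\Rec_m(h)$, where $h$ is the table of its first $m$ matrices. Finally $x-[\mu I]$ lies in $K$ and is killed by $q$, so it vanishes by Theorem~\ref{thm:kernel}(a).
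\end{proof}

\begin{theorem}[Exact operator intersections]\label{thm:exact}\leavevmode
\pt{a} Every $F\in\A_S\cap\A_T$ equals $\mu G$, where $G\in\A_J$ and $\mu$ is a periodic sequence of roots of unity of odd order.
\pt{b} The determinant induces an isomorphism
\[
 (\A_S\cap\A_T)/\A_J\ \cong\ (\Delta_S\cap\Delta_T)/\Delta_J.
\]
\end{theorem}
\begin{proof}
(a) Put $x=[F]$. Theorem~\ref{thm:membership}(a) and Lemma~\ref{lem:bezout} give $qBx=0$ with $q$ odd and $B\in\Sigma_J$. By Theorem~\ref{thm:kernel}(b), $qx=qy$ with $By=0$. Lemma~\ref{lem:odd} gives $x-y=[\mu I]$. The family $G=\mu^{-1}F$ has class $y$, so it lies in $\A_J$.
\pt{b} The subgroup $\A_J$ contains all commutators and is therefore normal. For injectivity, keep the notation of (a) and suppose that $B'\in\Sigma_J$ kills $\det F$. Then $BB'x$ lies in $K$ and is killed by $q$. It is zero, so $F\in\A_J$.

For surjectivity let $\delta\in\Delta_S\cap\Delta_T$. By Lemma~\ref{lem:bezout}, some $B\in\Sigma_J$ kills an odd power $\delta^q$. The sequences killed by $B$ form a divisible subgroup of $\Delta_J$, so $\delta=\delta'\varepsilon$ with $\delta'\in\Delta_J$ and $\varepsilon^q=1$. Then $\varepsilon\in\Delta_S\cap\Delta_T$. Lemma~\ref{lem:odd} gives a family $\mu I$ of finite order with determinant $\varepsilon$. It lies in $\A_S\cap\A_T$ by Corollary~\ref{cor:det}.
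\end{proof}

For a prime $p$, let $R_p(S)$ be the set of $\alpha\in\overline{\mathbb F}_p^\times$ with $\alpha^s=c$ for some $s\in S$ and some integer $1\le c\le2^s$. By~\cite[Theorem~6.10]{QSR}, $\Delta_S\cap\Delta_T=\Delta_J$ holds exactly when $R_p(S)\cap R_p(T)=R_p(J)$ for all $p$, and this condition is decidable for finite $S,T$. Theorem~\ref{thm:exact}(b) transfers the criterion to operators.

\begin{corollary}[Criterion for the exact meet]
$\A_S\cap\A_T=\A_J$ if and only if $R_p(S)\cap R_p(T)=R_p(J)$ for every prime $p$. For finite $S,T$ this equality of algebras is decidable.
\end{corollary}

For example, $\A_{\{2,7\}}\cap\A_{\{3,7\}}=\A_{\{7\}}$, although the corresponding identity fails for all incomparable single widths~\cite[Theorem~7.17]{QSR}. To check the criterion, suppose $\alpha\ne0$, $\alpha^2=a$ and $\alpha^3=b$ with $1\le a\le4$ and $1\le b\le8$. Then $\alpha=b/a\in\mathbb F_p$ and $p\mid a^3-b^2$. If $a^3=b^2$ as integers, then $\alpha\in\{1,2\}$. Otherwise $p\le63$. Either way $\alpha^7$ is the residue of an integer between $1$ and $2^7$.

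\section{Projective intersections and alignment}
\subsection{Scalar classes}
Let $\mathcal Q\subseteq\mathbb P$ be the submodule of sequences killed by $(1-z^m)^d$ for some $m,d\ge1$. It is a union of divisible groups, hence divisible. The family $\Rec_m(\lambda I)$ is the scalar $\mu I$ with $\mu_n=\lambda_n\mu_{n-m}$. Applying $\Rec_m$ repeatedly to a scalar table therefore realizes $\mu I$ for every $\mu\in\mathcal Q$. Put
\[
 \langle\mu\rangle=[\mu I]\in M,\qquad Z=\{\langle\mu\rangle:\mu\in\mathcal Q\}.
\]
By Lemma~\ref{lem:odd}, $Z$ contains every element of $M$ of odd order.

We use one arithmetic fact~\cite[Lemma~5.2]{QSR}. If $L\subseteq\mathbb C$ is a finitely generated field and $\Gamma\subseteq L^\times$ is a finitely generated group of phases, then the elements of $L^\times$ with a positive power in $\Gamma$ form a finitely generated group. Its use in part (b) below follows~\cite[Theorems~5.7 and~8.1]{QSR}; the removal of the two-primary remainder is new.

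\begin{lemma}[Structure of scalar classes]\label{lem:scalar}\leavevmode
\pt{a} $Z$ is a divisible submodule of $M$, and each member of $\Sigma_\infty$ maps $Z$ onto itself.
\pt{b} The class of every eventually scalar family in $\A_\infty$ lies in $Z$.
\end{lemma}
\begin{proof}
(a) Divisibility is inherited from $\mathcal Q$. On a tail $\Fx_1(\mu I)=(z\mu)I$, so $\langle z\mu\rangle=2z\langle\mu\rangle$. Consequently
\[
 z\langle\mu^2\rangle=\langle z\mu\rangle,\qquad (1-cz^s)\langle\mu^{2^s}\rangle=\langle(2^s-cz^s)\mu\rangle.
\]
The first identity and divisibility show that $Z$ is a submodule. By the second, it suffices to show that $2^s-cz^s$ maps $\mathcal Q$ onto itself. Let $(1-z^m)^d$ kill $\mu$. If $c<2^s$, the two polynomials have no common complex root, so they generate an ideal containing an integer $k\ge1$. Choose a $k$th root of $\mu$ killed by $(1-z^m)^d$ and apply the B\'ezout identity to it. If $c=2^s$, choose a $2^s$th root $\mu'\in\mathcal Q$ of $\mu$ and solve $\nu_n=\mu'_n\nu_{n-s}$. Then $\nu\in\mathcal Q$ is a preimage.
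\pt{b} After correction by a table the family is $\lambda I$. Each $\lambda_n$ lies in the field $L$ generated by the gate entries of a term for it. The determinant $(\lambda_n^{2^n})_n$ is killed by some $\prod_i(1-c_iz^{s_i})\in\Sigma_\infty$, so its values generate a finitely generated group. By the arithmetic fact, all $\lambda_n$ lie in one finitely generated group. Map this group to $\mathbb Z^r$ with finite kernel, of order $e$, and let $a_n$ be the image of $\lambda_n$.

The same polynomial eventually kills $(2^na_n)_n$. Equivalently, $\prod_i(2^{s_i}-c_iz^{s_i})$ eventually kills $a$. A factor with $c_i<2^{s_i}$ is injective on eventual integer sequences, because any sequence it kills tends to zero. Cancelling these factors shows that some $(1-z^m)^d$ kills $a$. Hence $\lambda^e\in\mathcal Q$.

Choose $\mu\in\mathcal Q$ with $\mu^e=\lambda^e$, and put $\xi=\lambda/\mu$. Write $e=2^kq$ with $q$ odd. On a tail, $\xi^qI$ has order dividing $2^k$ and determinant $\xi_n^{q2^n}=1$. Its class is a torsion element of $K$, hence zero. So $[\xi I]$ has odd order and lies in $Z$. Therefore $[\lambda I]=\langle\mu\rangle+[\xi I]\in Z$.
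\end{proof}

\subsection{The projective meet}
Recall that $\pi(U)=\pi(V)$ means $U_n=\lambda_nV_n$ for all large $n$, with arbitrary phases $\lambda_n$.

\begin{theorem}[Projective intersections are width-generated]\label{thm:projective}
For all nonempty width sets $S$ and $T$,
\[
 \boxed{\ \pi(\A_S)\cap\pi(\A_T)=\pi(\A_{\dn S\cap\dn T}).\ }
\]
In particular $\pi(\A_{\{s\}})\cap\pi(\A_{\{t\}})=\pi(\A_{\{\gcd(s,t)\}})$.
\end{theorem}
\begin{proof}
The right side is contained in the left by Lemma~\ref{lem:one-sided}(b). Conversely let $U\in\A_S$ and $V\in\A_T$ have the same projective class. Choose $P\in\Sigma_S$ killing $[U]$ and $Q\in\Sigma_T$ killing $[V]$. By Lemma~\ref{lem:scalar}(b), $[U]$ and $[V]$ have the same image in the module $M/Z$. Both $P$ and $Q$ kill this image. Lemma~\ref{lem:bezout} gives $qB[U]\in Z$ with $q$ odd and $B\in\Sigma_J$.

Since $Z$ is divisible, $q(B[U]-y)=0$ for some $y\in Z$. Since $Z$ contains all elements of odd order, $B[U]\in Z$. By Lemma~\ref{lem:scalar}(a), $B[U]=B\langle\mu\rangle$ for some $\mu\in\mathcal Q$. The family $W=\mu^{-1}U\in\A_\infty$ satisfies $B[W]=0$. Theorem~\ref{thm:membership}(a) gives $W\in\A_J$, and $\pi(W)=\pi(U)$.
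\end{proof}

\begin{corollary}[Alignment, least widths and the width lattice]\label{cor:width}\leavevmode
\pt{a} $\pi(\A_S)\cap\pi(\A_T)=\pi(\A_S\cap\A_T)$. Thus the obstruction group of~\cite[Theorem~8.2]{QSR}, which is the quotient of these two groups, is trivial.
\pt{b} Every $F\in\A_\infty$ has a finite divisibility downset $J(F)$ such that
\[
 \pi(F)\in\pi(\A_S)\quad\Longleftrightarrow\quad J(F)\subseteq\dn S.
\]
The single widths that realize $F$ projectively are exactly the multiples of $\operatorname{lcm}J(F)$.
\pt{c} The map $S\mapsto\pi(\A_S)$ embeds the lattice of nonempty divisibility downsets in the lattice of normal subgroups of $\pi(\A_\infty)$.
\end{corollary}
\begin{proof}
(a) Use $\A_J\subseteq\A_S\cap\A_T$.
\pt{b} A term uses finitely many widths, so some finite nonempty downset realizes $\pi(F)$. Let $J(F)$ be one of least size. If $S$ also realizes $\pi(F)$, then so does $J(F)\cap\dn S$, which forces $J(F)\subseteq\dn S$. The converse is Lemma~\ref{lem:one-sided}(b).
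\pt{c} Theorems~\ref{thm:commutator}, \ref{thm:product} and~\ref{thm:projective} give normality, joins and meets. Injectivity is~\cite[Theorem~6.2]{QSR}.
\end{proof}
Phase freedom is needed in (b): some families are exactly realizable at every single width except one~\cite[after Theorem~7.17]{QSR}.

\subsection{Rank of an aligned representative}
Theorem~\ref{thm:projective} gives no rank bound. For alignment alone a linear bound is available.

\begin{proposition}[Alignment at linear rank]
If $U\in\A_S^{[d]}$ and $V\in\A_T^{[e]}$ have the same projective class, this class has a representative in $\A_S^{[d+1]}\cap\A_T^{[3\max(d,e)+4]}$.
\end{proposition}
\begin{proof}
By~\cite[Theorem~8.1(b)]{QSR}, the class has representatives $U'\in\A_S^{[d+1]}$ and $V'\in\A_T^{[e+1]}$ with $U'=\xi V'$ on a tail, where $\xi^{2^k}=1$ for some $k\ge1$. Put $f=\max(d,e)+1$. Then $\xi I\in\A_\infty^{[f]}$, and it suffices to show that $\xi I\in\A_{\{1\}}^{[3f+1]}$.

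Let $M'$ be the quotient of $\A_\infty^{[f]}$ by its own commutators and by tables, and let $x$ be the class of $\xi I$ in $M'$. By Theorem~\ref{thm:commutator} it suffices to show $x=0$. The module structure and the necessity proof of Theorem~\ref{thm:membership}(a) use only families of rank at most $f$. So a polynomial with constant term one kills $x$, and it is enough to prove $zx=0$.

For $\phi\colon\{0,1\}^{k+1}\to\mathbb Z$, let $\Phi(\phi)$ multiply a basis word of length $n>k+1$ with prefix $u$ by $\xi_{n-1}^{\phi(u)}$, and fix shorter words. The map $\Phi$ is a homomorphism and depends only on $\phi$ modulo $2^k$. Let $A_0$ be the set of prefixes beginning with $0$. On a tail, $\Phi(\mathbf1_{A_0})=\Lambda_0(\xi I)$. Conjugating by prefix permutations shows that $\Phi(\mathbf1_A)$ lies in $\A_\infty^{[f]}$ and has class $zx$ whenever $|A|=2^k$. The differences of two such indicators include all $\mathbf1_{\{u\}}-\mathbf1_{\{v\}}$. Hence $\Phi(\phi)$ has class zero whenever $\phi$ has sum zero. Modulo $2^k$, the function $\mathbf1_{A_0}$ agrees with $\mathbf1_{A_0}-2^k\mathbf1_{\{u\}}$, which has sum zero. Thus $zx=0$.
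\end{proof}

\section{Conclusion and open problems}
Recursion width depends only on the abelianized class of a family. It disappears with one clean qubit, and up to global phase it obeys the divisibility law for each family separately.

We have not decided whether the rational vector space $K$ is zero. If it is, the determinant decides membership in $\A_S$ for every $F\in\A_\infty$, without the hypotheses of Corollary~\ref{cor:det}. We do not know whether the rank $3d+1$ can be reduced, or whether the projective meet identity holds at fixed rank. Our proofs use inverses and arbitrary effective angles, so they make no claim about the projection algebras or the finite gate libraries of~\cite{QSR}.

\end{document}
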